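\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ph}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ws}{W^\mathrm{s}}
\newcommand{\Wu}{W^\mathrm{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Local product structure via word exchange]{Local product structure for two-sided shift spaces via word exchange}
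\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Climenhaga and Day proved that on a two-sided shift space with specification, the equilibrium measure of a Walters potential has local product structure. We give a short self-contained proof, which also yields uniqueness and needs only the Bowen property. It rests on one elementary inequality for exchanging words, applied to two copies of the shift whose futures are swapped at a synchronizing word. No measure is constructed, and no uniform counting bounds or Gibbs estimates are used.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}

An equilibrium measure is defined by a global condition: it maximizes entropy plus the integral of a potential. In hyperbolic systems such a measure also tends to have \emph{local product structure}, meaning that on suitable sets it is absolutely continuous with respect to the product of a measure on pasts and a measure on futures. In this paper we derive the second property directly from the first, and obtain a new proof of the following result (the terms are defined in \S\S\ref{sec:setting}--\ref{sec:classes}).

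\begin{thma}\label{thm:spec}
Suppose that $X$ is a two-sided shift space over a finite alphabet, that $X$ has specification, and that the continuous function $\ph\colon X\to\RR$ has the Walters property, or merely the Bowen property. Then $(X,\ph)$ has exactly one equilibrium measure, and this measure has local product structure.
\end{thma}

For Walters potentials this is the main theorem of Climenhaga and Day \cite{CD}. Uniqueness is due to Bowen \cite{Bow}, and product structure for H\"older potentials goes back to \cite{Cli18}. As in \cite{CD}, we deduce the theorem from a result on shifts with a synchronizing word, Theorem \ref{thm:sync}.

\begin{remark}\label{rmk:known}
The proof in \cite{CD} builds Hausdorff-type measures on stable and unstable leaves, forms their product, and shows that this induces an equilibrium measure. The shortest earlier route that we know is instead to take the Gibbs property from \cite{Bow} and deduce product structure from it. Climenhaga \cite{Cli23} does this for Anosov diffeomorphisms, and the argument transfers easily to synchronizing cylinders, for any Bowen potential. On that route the work lies in Bowen's theorem, whose proof has five stages: uniform bounds on partition sums, construction of a limit measure, Gibbs estimates for that measure, its ergodicity, and the exclusion of other equilibrium measures. Without specification, \cite{CD} relies on the non-uniform versions of Bowen's theorem in \cite{CT,PYY}.

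We use none of these results. We start from an arbitrary equilibrium measure and prove product structure first; uniqueness is then a corollary.
\end{remark}

The argument has the following parts.
\begin{itemize}
\item \S\ref{sec:exchange}, Theorem \ref{thm:exchange}: An inequality between measures of words, valid for every equilibrium measure on every shift space.
\item \S\ref{sec:indep}, Theorem \ref{thm:indep}: Applied to $X\times X$, the inequality gives product structure on each synchronizing cylinder.
\item \S\ref{sec:spec}, Lemma \ref{lem:support}: Applied to $X$, it shows that under specification these cylinders have positive measure.
\end{itemize}
Section \ref{sec:gibbs}, which is not needed for Theorem \ref{thm:spec}, obtains Gibbs bounds from the same inequality.

\subsection{Setting and notation}\label{sec:setting}

Throughout, $A$ is a finite alphabet, $\sigma$ is the left shift on $A^\ZZ$, and $X\subset A^\ZZ$ is nonempty and closed with $\sigma X=X$. A word $w$ of length $|w|$ has the cylinder $[w]=\{x\in X: x_{[0,|w|)}=w\}$. We write $\LLL$ for the set of words with nonempty cylinder, and $\LLL_n$ for those of length $n$. For an invariant Borel probability measure $\mu$ we abbreviate $\mu([w])$ to $\mu(w)$, and put $\mu(\UUU)=\sum_{w\in\UUU}\mu(w)$ for $\UUU\subset\LLL_n$. The notation $a=e^{\pm c}b$ stands for $e^{-c}b\le a\le e^cb$.

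For continuous $\ph\colon X\to\RR$, let $S_n\ph=\sum_{k=0}^{n-1}\ph\circ\sigma^k$ and
\[
\Phi(w)=\sup_{[w]}S_{|w|}\ph,\qquad
\Lambda_n=\sum_{w\in\LLL_n}e^{\Phi(w)},\qquad
P=\lim_{n\to\infty}\frac1n\log\Lambda_n.
\]
We need three textbook facts \cite[Chapters 4, 8, 9]{Wal}.
\begin{itemize}
\item The pressure $P=P(X,\ph)$ is the maximum of $h(\mu)+\int\ph\,d\mu$ over invariant probability measures. The maximizers are the \emph{equilibrium measures}.
\item The entropy $h(\mu)$ is an affine function of $\mu$.
\item $h(\mu)$ is both the limit and the infimum of $-\frac1n\sum_{w\in\LLL_n}\mu(w)\log\mu(w)$.
\end{itemize}
Since $\sum_{w\in\LLL_n}\mu(w)\Phi(w)\ge n\int\ph\,d\mu$, every equilibrium measure therefore satisfies
\begin{equation}\label{eqn:free}
\sum_{w\in\LLL_n}\mu(w)\big(\Phi(w)-\log\mu(w)\big)\ge nP
\quad\text{for all }n.
\end{equation}

\subsection{Local product structure}\label{sec:prod}

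We use the definitions of \cite[\S1.3]{CD}. When $x_0=y_0$, let $[x,y]$ be the sequence that follows $x$ at times $n\le0$ and $y$ at times $n\ge0$. A set $R\subset X$ is a \emph{rectangle} if $[x,y]$ is defined and belongs to $R$ for all $x,y\in R$. Fix $z\in R$, and let $\Ws_R(z)=\{[x,z]:x\in R\}$ and $\Wu_R(z)=\{[z,y]:y\in R\}$. The bracket identifies $\Ws_R(z)\times\Wu_R(z)$ with $R$, and a \emph{product measure} on $R$ is the image of a product of measures on these two factors.

\begin{definition}\label{def:lps}
A probability measure $\mu$ has \emph{local product structure} if $\mu$-almost all of $X$ is covered by countably many rectangles, on each of which $\mu$ is absolutely continuous with respect to a product measure.
\end{definition}

The product measures we use come from $\mu$ itself. For a closed rectangle $R$, let
\begin{equation}\label{eqn:mR}
m_R=\text{the image of }\mu|_R\times\mu|_R\text{ under }(x,y)\mapsto[x,y].
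\end{equation}
This is a finite product measure, because $[x,y]=[[x,z],[z,y]]$.

\subsection{Hypotheses on the shift and the potential}\label{sec:classes}

\begin{itemize}[itemsep=.5ex]
\item $X$ has \emph{specification} if for some $t\in\NN$, any $a,b\in\LLL$ can be joined by a word $c$ of length $t$ with $acb\in\LLL$.
\item A nonempty word $v\in\LLL$ is \emph{synchronizing} if $pv\in\LLL$ and $vq\in\LLL$ together imply $pvq\in\LLL$.
\item $\ph$ has the \emph{Bowen property} if the oscillation of $S_{|w|}\ph$ on $[w]$ is bounded uniformly over $w\in\LLL$.
\item $\ph$ has the \emph{Walters property} if for each $\epsilon>0$ there is $k$ such that, for all $n$, the equality $x_{[-k,n+k)}=y_{[-k,n+k)}$ forces $|S_n\ph(x)-S_n\ph(y)|\le\epsilon$.
\end{itemize}
Walters implies Bowen, with the bound $\epsilon+4k\|\ph\|$. For a Bowen potential we let $C$ be twice the bound on the oscillation, so that
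\begin{equation}\label{eqn:add}
\Phi(a)+\Phi(b)-C\le\Phi(ab)\le\Phi(a)+\Phi(b)\quad\text{whenever }ab\in\LLL.
\end{equation}
If $v$ is synchronizing, then directly from the definition, so is every word of $\LLL$ that contains $v$, and $\sigma^k[v]$ is a rectangle for $0\le k<|v|$.

\subsection{Exchanging words}\label{sec:exchange}

Given $\ell\ge 1$, we cut each $w\in\LLL_{N\ell}$ into consecutive \emph{blocks} $w^{(1)},\dots,w^{(N)}$ of length $\ell$. If one type of block can always be turned into another at bounded cost, then an equilibrium measure cannot favor the first type by more than that cost. The precise statement follows, and is proved in \S\ref{sec:exchange-pf}.

\begin{theorem}\label{thm:exchange}
Let $X$ be any shift space, $\ph$ a continuous potential, and $\mu$ an equilibrium measure. Fix $\UUU,\VVV\subset\LLL_\ell$, $M\ge1$, and $L\in\RR$. Suppose that for all integers $1\le i\le N$ there is a map
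\[
T\colon\{w\in\LLL_{N\ell}:w^{(i)}\in\UUU\}\to\{w\in\LLL_{N\ell}:w^{(i)}\in\VVV\}
\]
with the following properties:
\begin{enumerate}[label=\upshape{(\alph*)}]
\item\label{mult} $T$ is at most $M$-to-one;
\item\label{cost} $\Phi(w)\le\Phi(Tw)+L$;
\item\label{other} for $j\ne i$, the functions $\one_\UUU$ and $\one_\VVV$ take the same values at $(Tw)^{(j)}$ as at $w^{(j)}$.
\end{enumerate}
Then $\mu(\UUU)\le Me^L\mu(\VVV)$.
\end{theorem}

\begin{remark}
The principle behind Theorem \ref{thm:exchange} is that of Lanford and Ruelle \cite{LR}. It was extended to arbitrary subshifts by Meyerovitch \cite{Mey}. The closest results we know are those of Garc\'ia-Ramos and Pavlov \cite{GP} for $\ph=0$ and of Hedges \cite{Hed} for summable variation, which compare the measures of two words when one can replace the other in every context. They are proved by counting multiple replacements in typical words. Our proof differentiates a partition sum instead, and lets $T$ depend on the context and even alter it. This freedom is used in both of the applications that lead to Theorem \ref{thm:spec}.
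\end{remark}

\subsection{Product structure at a synchronizing word}\label{sec:indep}

The next result, proved in \S\ref{sec:indep-pf}, says that past and future are independent up to a constant factor once a synchronizing word is seen. It requires no transitivity and no pressure gap.

\begin{theorem}\label{thm:indep}
Let $X$ be a shift space with a synchronizing word $v$, let $\ph$ be continuous with the Bowen property, and let $\mu$ be any equilibrium measure. Then for all words $p,q$,
\begin{equation}\label{eqn:indep}
\mu(v)\,\mu(pvq)=e^{\pm2C}\mu(pv)\,\mu(vq).
\end{equation}
Consequently, if $R=\sigma^k[v]$ with $0\le k<|v|$, then
\begin{equation}\label{eqn:density}
\mu(R)\,\mu(Z)=e^{\pm2C}m_R(Z)\quad\text{for every Borel set }Z\subset R.
\end{equation}
\end{theorem}

\begin{remark}
For $\ph=0$ and positive entropy, \eqref{eqn:indep} can be derived from \cite{GP}, where word replacement is also used to prove uniqueness of the measure of maximal entropy on entropy minimal synchronized shifts. Two devices in our proof are borrowed. The passage to $X\times X$ comes from Ledrappier's work on the K property \cite{Led}. Swapping two configurations beyond a place where they meet is familiar from the enumeration of lattice paths \cite{GV} and from cluster swapping for random surfaces \cite{She}.
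\end{remark}

\section{Applications}

\subsection{Synchronizing words}

Let $Y_v$ be the closed invariant set of points of $X$ in which $v$ never occurs.

\begin{theorem}\label{thm:sync}
Let $X$ be a shift space with a synchronizing word $v$, and let $\ph$ be continuous with the Bowen property. Assume that
\begin{equation}\label{eqn:charge}
\mu(v)>0\quad\text{for every equilibrium measure }\mu.
\end{equation}
Then there is exactly one equilibrium measure, and it has local product structure.
\end{theorem}

\begin{remark}
An invariant measure has $\mu(v)=0$ exactly when it is carried by $Y_v$. By the variational principle on $Y_v$, condition \eqref{eqn:charge} is thus equivalent to the pressure gap $P(Y_v,\ph)<P(X,\ph)$ assumed in \cite[Theorem 2.2]{CD}. Theorem \ref{thm:sync} and Proposition \ref{prop:gibbs} give conclusions (1), (2), and (5) of that theorem, with Walters weakened to Bowen. Conclusions (3) and (4) describe the particular leaf measures built in \cite{CD}. They are not part of Theorem \ref{thm:spec}, and we do not reprove them.
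\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sync}]
Let $\mu$ be any equilibrium measure. If $E$ is an invariant Borel set of positive measure, then $\mu(\,\cdot\mid E)$ is again an equilibrium measure, since entropy is affine. So \eqref{eqn:charge} gives
\begin{equation}\label{eqn:meets}
\mu(E\cap[v])>0\quad\text{for every invariant $E$ with }\mu(E)>0.
\end{equation}

\textsc{Step 1}: \emph{Local product structure.} By \eqref{eqn:meets} we have $\mu(Y_v)=0$. If $x\notin Y_v$, then for large $k$ the word $w=x_{[-k,k]}$ contains $v$ and hence is synchronizing. Thus almost every point lies in one of the countably many rectangles $R=\sigma^k[w]$ with $w$ synchronizing and $0\le k<|w|$. On each of these, Theorem \ref{thm:indep} gives $\mu|_R\ll m_R$ (trivially so if $\mu(R)=0$).

\textsc{Step 2}: \emph{Uniqueness.} This is the Hopf argument. An invariant set $E$ agrees modulo $\mu$ with a set $E^-$ that depends only on negative coordinates, and with a set $E^+$ that depends only on positive ones. (Approximate $E$ within $2^{-n}$ by a finite union of cylinders, shift it to the required side, and take the $\limsup$ over $n$.) With $R=[v]$, \eqref{eqn:mR} and \eqref{eqn:density} give
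\[
\mu(R\cap E)\,\mu(R\setminus E)=m_R(R\cap E^-\setminus E^+)\le e^{2C}\mu(E^-\setminus E^+)=0.
\]
By \eqref{eqn:meets}, either $E$ or its complement is null. So every equilibrium measure is ergodic. The midpoint of two distinct equilibrium measures would be a non-ergodic one, so there is only one.
\end{proof}

\subsection{Specification}\label{sec:spec}

Theorem \ref{thm:spec} follows from Theorem \ref{thm:sync} and the next two lemmas. The first, together with its proof, is due to Bertrand \cite{Ber}.

\begin{lemma}\label{lem:bertrand}
A shift space with specification has a synchronizing word.
\end{lemma}

\begin{proof}
For nonempty $a,b\in\LLL$, the set $J(a,b)=\{c\in A^t:acb\in\LLL\}$ is nonempty. Choose $a,b$ so that it has as few elements as possible, take $c\in J(a,b)$, and let $v=acb$. If $pv,vq\in\LLL$, then $pa,bq\in\LLL$ and $J(pa,bq)\subset J(a,b)$. By minimality these sets are equal, so $pvq=pacbq\in\LLL$.
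\end{proof}

\begin{lemma}\label{lem:support}
If $X$ has specification and the continuous potential $\ph$ has the Bowen property, then $\mu(v)>0$ for every equilibrium measure $\mu$ and every $v\in\LLL$.
\end{lemma}

\begin{proof}
Let $\ell=|v|+2t$, $\UUU=\LLL_\ell$, and $\VVV=\{cvc'\in\LLL_\ell:|c|=|c'|=t\}$. Given $w=aw^{(i)}b\in\LLL_{N\ell}$, use specification twice to choose $Tw=a\,cvc'\,b\in\LLL_{N\ell}$. Only the $i$th block changes, so \ref{other} holds and $T$ is at most $(\#A)^\ell$-to-one. By \eqref{eqn:add},
\[
\Phi(w)\le\Phi(a)+\Phi(b)+\ell\|\ph\|\le\Phi(Tw)+2C+2\ell\|\ph\|.
\]
Theorem \ref{thm:exchange} now gives $1=\mu(\UUU)\le Me^L\mu(\VVV)=Me^L\mu(v)$, where $M=(\#A)^\ell$ and $L=2C+2\ell\|\ph\|$.
\end{proof}

\section{The exchange inequality; proof of Theorem \ref{thm:exchange}}\label{sec:exchange-pf}

Put $K=Me^L$ and $f=\one_\UUU-K\one_\VVV$. For $0\le s<1/K$ we have $1+sf>0$, and we consider the perturbed partition sum
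\[
Z_N(s)=\sum_{w\in\LLL_{N\ell}}e^{\Phi(w)}\prod_{j=1}^N\big(1+sf(w^{(j)})\big).
\]
Writing $g_i(w)=e^{\Phi(w)}\prod_{j\ne i}(1+sf(w^{(j)}))>0$, we have
\[
Z_N'(s)=\sum_{i=1}^N\bigg(\sum_{w:\,w^{(i)}\in\UUU}g_i(w)-K\sum_{w:\,w^{(i)}\in\VVV}g_i(w)\bigg).
\]
For the map $T$ associated with $i$, properties \ref{cost} and \ref{other} give $g_i(w)\le e^Lg_i(Tw)$. By \ref{mult}, each term in parentheses is therefore $\le0$. Hence $Z_N(s)\le Z_N(0)=\Lambda_{N\ell}$.

On the other hand, Jensen's inequality gives
\[
\log\sum_{w\in\LLL_{N\ell}} e^{F(w)}\ge\sum_{w\in\LLL_{N\ell}}\mu(w)\big(F(w)-\log\mu(w)\big)
\]
for any real function $F$. Apply this to $Z_N(s)$, and use \eqref{eqn:free} and the invariance of $\mu$:
\[
\log\Lambda_{N\ell}\ge\log Z_N(s)\ge N\ell P+N\sum_{u\in\LLL_\ell}\mu(u)\log\big(1+sf(u)\big).
\]
Dividing by $N$ and letting $N\to\infty$ shows that the last sum is $\le0$. Dividing that sum by $s$ and letting $s\to0^+$ gives $\mu(\UUU)-K\mu(\VVV)=\sum_u\mu(u)f(u)\le0$.\qed

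\section{Swapping futures; proof of Theorem \ref{thm:indep}}\label{sec:indep-pf}

Regard $X\times X$ as a shift space over $A\times A$, with the potential $\ph(x)+\ph(x')$. Its words are the pairs $(w,w')$ of words of $\LLL$ of equal length, and such a pair has weight $\Phi(w)+\Phi(w')$. The pressure is thus $2P$. Since $h(\mu\times\mu)=2h(\mu)$, the measure $\mu\times\mu$ is an equilibrium measure.

We may assume $pv,vq\in\LLL$, as otherwise both sides of \eqref{eqn:indep} vanish. Let $p'v,vq'\in\LLL$ with $|p'|=|p|$ and $|q'|=|q|$. We claim that
\begin{equation}\label{eqn:cross}
\mu(pvq)\,\mu(p'vq')\le e^{2C}\mu(pvq')\,\mu(p'vq).
\end{equation}
This is trivial if $p=p'$ or $q=q'$. Otherwise, consider the two-element sets
\[
\UUU=\{(pvq,\,p'vq'),\ (p'vq',\,pvq)\},\qquad
\VVV=\{(pvq',\,p'vq),\ (p'vq,\,pvq')\}.
\]
A word of $X\times X$ whose $i$th block is in $\UUU$ can be written as $(avb,a'vb')$, where the displayed copies of $v$ are the ones at offset $|p|$ in that block. Define
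\[
T(avb,\,a'vb')=(avb',\,a'vb).
\]
Because $v$ is synchronizing, this is a word of $X\times X$, and its $i$th block is in $\VVV$. Swapping again recovers the original word, so \ref{mult} holds with $M=1$. By \eqref{eqn:add},
\begin{align*}
\Phi(avb)+\Phi(a'vb')&\le\Phi(av)+\Phi(b)+\Phi(a'v)+\Phi(b')\\
&\le\Phi(avb')+\Phi(a'vb)+2C,
\end{align*}
so \ref{cost} holds with $L=2C$. Blocks before the $i$th are unchanged, and blocks after it have their two components interchanged. Both $\UUU$ and $\VVV$ are symmetric under this interchange, so \ref{other} holds. Theorem \ref{thm:exchange} gives $(\mu\times\mu)(\UUU)\le e^{2C}(\mu\times\mu)(\VVV)$, which is \eqref{eqn:cross} multiplied by $2$.

Interchanging $q$ and $q'$ in \eqref{eqn:cross} gives the matching lower bound. Summing both bounds over $p'$ and $q'$ yields \eqref{eqn:indep}.

Finally, let $Z\subset R=\sigma^k[v]$ be the cylinder on which the given copy of $v$ is preceded by $p$ and followed by $q$. Then $\mu(Z)=\mu(pvq)$ and $m_R(Z)=\mu(pv)\mu(vq)$, so \eqref{eqn:density} holds for $Z$. Every open subset of $R$ is a countable disjoint union of such cylinders, and outer regularity extends \eqref{eqn:density} to all Borel sets.\qed

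\medskip
This completes the proof of Theorem \ref{thm:spec}.

\section{Gibbs bounds as a consequence}\label{sec:gibbs}

\begin{proposition}\label{prop:gibbs}
In the setting of Theorem \ref{thm:sync}, there is $B>0$ such that the equilibrium measure satisfies $\mu(w)=e^{\pm B}e^{\Phi(w)-|w|P}$ for all $w\in\LLL$ that begin and end with $v$.
\end{proposition}

\begin{proof}
Let $\MMM$ be the set of nonempty words $u$ such that $uv$ lies in $\LLL$ and begins with $v$. Since $v$ is synchronizing, $\MMM$ is closed under concatenation. Put
\[
r(u)=\mu(uv)e^{|u|P-\Phi(u)},\qquad D=3C-\log\mu(v).
\]
By \eqref{eqn:add}, it suffices to show that $r(u)=e^{\pm D}$ on $\MMM$. We first check that for $u,u'\in\MMM$,
\begin{equation}\label{eqn:r}
r(uu')=e^{\pm D}r(u)r(u'),\qquad\text{and}\qquad r(u)=e^{\pm D}r(u')\ \text{ if }|u|=|u'|.
\end{equation}
For the first relation, write $u'v=vq$ and apply \eqref{eqn:indep} with $p=u$, together with \eqref{eqn:add}. For the second, apply Theorem \ref{thm:exchange} with $\UUU=\{uv\}$, $\VVV=\{u'v\}$, and $T(a\,uv\,b)=a\,u'v\,b$. The image lies in $\LLL$ because both blocks begin and end with $v$. We may take $M=1$ and, by \eqref{eqn:add}, $L=2C+\Phi(u)-\Phi(u')$. This gives $r(u)\le e^{2C}r(u')$, and the reverse bound follows by symmetry.

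Now let $u,u'\in\MMM$ have any lengths $n,n'$. The concatenation of $n'$ copies of $u$ is as long as that of $n$ copies of $u'$, so \eqref{eqn:r} gives $r(u)^{n'}=e^{\pm(n+n')D}r(u')^n$. Thus
\begin{equation}\label{eqn:root}
r(u)=e^{\pm(1+n/n')D}\,r(u')^{n/n'}.
\end{equation}
Since $\mu$ is ergodic, the Shannon--McMillan--Breiman and Birkhoff theorems give $\frac1m\log\mu(x_{[0,m)})\to-h(\mu)$ and $\frac1m\Phi(x_{[0,m)})\to\int\ph\,d\mu$ for almost every $x$. Choose such an $x\in[v]$ that returns to $[v]$ infinitely often. Take $u'=x_{[0,n')}$ and let $n'\to\infty$ along the return times. Then $\frac1{n'}\log r(u')\to P-h(\mu)-\int\ph\,d\mu=0$, and \eqref{eqn:root} yields $r(u)=e^{\pm D}$.
\end{proof}

\begin{thebibliography}{PYY22}

\bibitem[Ber88]{Ber}
A.~Bertrand, \emph{Specification, synchronisation, average length}, Coding theory and applications (Cachan, 1986), Lecture Notes in Comput. Sci., vol.~311, Springer, 1988, 86--95.

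\bibitem[Bow75]{Bow}
R.~Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory \textbf{8} (1974/75), 193--202.

\bibitem[CD23]{CD}
V.~Climenhaga and J.~Day, \emph{Equilibrium measures for two-sided shift spaces via dimension theory}, arXiv:2309.11410.

\bibitem[Cli18]{Cli18}
V.~Climenhaga, \emph{Specification and towers in shift spaces}, Comm. Math. Phys. \textbf{364} (2018), 441--504.

\bibitem[Cli23]{Cli23}
V.~Climenhaga, \emph{Gibbs measures have local product structure}, arXiv:2310.17495.

\bibitem[CT13]{CT}
V.~Climenhaga and D.~J. Thompson, \emph{Equilibrium states beyond specification and the Bowen property}, J. Lond. Math. Soc. \textbf{87} (2013), 401--427.

\bibitem[GP19]{GP}
F.~Garc\'ia-Ramos and R.~Pavlov, \emph{Extender sets and measures of maximal entropy for subshifts}, J. Lond. Math. Soc. \textbf{100} (2019), 1013--1033.

\bibitem[GV85]{GV}
I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

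\bibitem[Hed24]{Hed}
C.~E. Hedges, \emph{Bounds for equilibrium states on amenable group subshifts}, arXiv:2401.13878.

\bibitem[Led77]{Led}
F.~Ledrappier, \emph{Mesures d'\'equilibre d'entropie compl\`etement positive}, Ast\'erisque \textbf{50} (1977), 251--272.

\bibitem[LR69]{LR}
O.~E. Lanford and D.~Ruelle, \emph{Observables at infinity and states with short range correlations in statistical mechanics}, Comm. Math. Phys. \textbf{13} (1969), 194--215.

\bibitem[Mey13]{Mey}
T.~Meyerovitch, \emph{Gibbs and equilibrium measures for some families of subshifts}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 934--953.

\bibitem[PYY22]{PYY}
M.~J. Pacifico, F.~Yang, and J.~Yang, \emph{Existence and uniqueness of equilibrium states for systems with specification at a fixed scale: an improved Climenhaga--Thompson criterion}, Nonlinearity \textbf{35} (2022), 5963--5992.

\bibitem[She05]{She}
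S.~Sheffield, \emph{Random surfaces}, Ast\'erisque \textbf{304} (2005).

\bibitem[Wal82]{Wal}
P.~Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics, vol.~79, Springer, 1982.

\end{thebibliography}

\end{document}
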